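\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\T}{{\mathbf T}^3}
\newcommand{\R}{{\mathbf R}^3}
\newcommand{\Z}{{\mathbf Z}^3}
\newcommand{\PP}{\mathbb P}
\newcommand{\ca}{\mathcal A}
\newcommand{\cb}{\mathcal B}
\newcommand{\cd}{\mathcal D}
\newcommand{\ce}{\mathcal E}
\newcommand{\ch}{\mathcal H}
\newcommand{\cl}{\mathcal L}
\newcommand{\cq}{\mathcal Q}
\newcommand{\ve}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\de}{\delta}
\newcommand{\ka}{\kappa}
\newcommand{\si}{\sigma}
\newcommand{\Si}{\Sigma}
\newcommand{\Ga}{\Gamma}
\newcommand{\La}{\Lambda}
\newcommand{\p}{\partial}
\newcommand{\ls}{\lesssim}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Id}{\mathrm{Id}}

\begin{document}

\title[Attractors for the 3D viscous Camassa-Holm equations]
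{Attractors for the three-dimensional viscous Camassa-Holm equations:
below the Landau-Lifshitz count}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the global attractor of the three-dimensional viscous Camassa-Holm
(Navier-Stokes-$\al$) equations on the torus, with $\al>0$ fixed. Foias, Holm
and Titi bounded its fractal dimension by $G^{3/2}$, where $G$ is the Grashof
number, and by the Landau-Lifshitz number $(L/\ell)^3$, where $\ell$ is the
dissipation length. We show that neither order is ever attained. For every
force, the dimension is at most $C G^{7/5+\ve}$ and at most
$C(L/\ell)^{26/9+\ve}$. The proof replaces the instantaneous trace estimate by
a mean value inequality for the linearized equation, which uses the deformation
of the fluid along particle paths. We also show that the order
$(L/\al)(L/\ell)^2$, predicted by the phenomenology of the model, is a lower
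bound for suitable forces.
\end{abstract}

\maketitle

\section{Introduction}

The Camassa-Holm equation \cite{CH} was derived as a model for shallow water
waves. With viscosity and forcing added, it becomes a dissipative system, and
Stanislavova and Stefanov \cite{SS} proved that it has a global attractor in the
energy space $H^1$. Once an attractor is known to exist, one wants to know its
dimension, that is, how many degrees of freedom survive for large times. This
question matters most for the incompressible three-dimensional version of the
equation \cite{HMR}, \cite{FHT1}. That system is used as a model of turbulence
precisely because it is expected to have fewer degrees of freedom than the
Navier-Stokes equations.

We choose units in which the viscosity is one and the domain is
$\T=(\mathbf R/2\pi\mathbf Z)^3$. The viscous Camassa-Holm equations, also
called the Navier-Stokes-$\al$ or LANS-$\al$ equations, read
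\begin{equation}\label{eq:main}
\left|\begin{array}{l}
v_t+\cl_u v+\nabla p=\Delta v+f,\qquad \cl_u v:=u\cdot\nabla v+(\nabla u)^Tv,\\
v=(1-\al^2\Delta)u,\qquad \operatorname{div}u=0 .
\end{array}\right.
\end{equation}
Here $(\nabla u)_{ij}=\p_ju_i$. The unknown $v(t)$ and the time independent
force $f$ lie in the space $\ch$ of divergence free $L^2$ fields with mean zero.
Foias, Holm and Titi \cite{FHT1} proved that \eqref{eq:main} is globally
well-posed and has a global attractor $\ca$.

Two numbers measure the strength of the flow. Let
$\cd(u)=\|\nabla u\|_2^2+\al^2\|\Delta u\|_2^2$ be the rate of dissipation of
energy, and set
$$
R^2=\sup_{u(0)\in\ca}\ \limsup_{t\to\infty}\frac1t\int_0^t\cd(u(s))\,ds,
\qquad
G=\|(-\Delta)^{-1/2}(1-\al^2\Delta)^{-1/2}f\|_2 .
$$
One has $R\le G\le\|f\|_2$, and $\|f\|_2$ is the usual Grashof number. In
physical units $R$ is a constant multiple of $(L/\ell)^2$, where $L$ is the size
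of the box and $\ell$ is the Kolmogorov length formed with the mean dissipation.

For fixed $\al$ and large $R$, the estimates of \cite{FHT1} for the fractal
dimension are
\begin{equation}\label{eq:FHT}
\dim_F\ca\le C R^{3/2}\le CG^{3/2}.
\end{equation}
The quantity $R^{3/2}\sim(L/\ell)^3$ is the Landau-Lifshitz count for the
Navier-Stokes equations themselves. Thus \eqref{eq:FHT} shows no reduction at
all. On the other hand, a cascade argument of the same authors \cite{FHT2}
predicts only $R/\al$ degrees of freedom. They point out this discrepancy in
\cite[Section 3]{FHT2} and suggest that the rigorous bound might be improved.
Gibbon and Holm \cite{GH} converted \eqref{eq:FHT} into the bound
$\mathrm{Re}^{9/4}$ in terms of the Reynolds number, and also raised the
possibility of a smaller exponent. As far as we know, the exponent $3/2$ has not
been lowered since.

Our main results say that {\it the attractor is always smaller than the
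Landau-Lifshitz count, by a power}. We measure dimensions in the $H^2$ norm of
$u$, so the upper bounds hold in the energy norm as well.

\begin{theorem}\label{theo:1}
For every $\al>0$ and $\ve>0$ there is $C=C(\al,\ve)$ such that for all
$f\in\ch$,
$$
\dim_F\ca\le C(1+G)^{7/5+\ve}.
$$
\end{theorem}

The second theorem involves only the mean dissipation. It makes no assumption
on how the dissipation is distributed in space or in time.

\begin{theorem}\label{theo:2}
For every $\al>0$ and $\ve>0$ there is $C=C(\al,\ve)$ such that for all
$f\in\ch$,
$$
\dim_F\ca\le C(1+R)^{13/9+\ve}.
$$
\end{theorem}

In other words, the exponent $3$ in $(L/\ell)^3$ may be replaced by any number
larger than $26/9$. Our last result shows that no general upper bound can go
below the prediction of \cite{FHT2}.

\begin{theorem}\label{theo:3}
There are absolute constants $c,k_0>0$ with the following property. Let $\al>0$,
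let $k\ge k_0\max(1,1/\al)$ be an integer, and let
$f=k^3(1+\al^2k^2)\sin(kx_2)\,e_1$. Then $R=G\sim\al k^3$ and
$$
\dim_F\ca\ge\dim_H\ca\ge c\,R/\al .
$$
\end{theorem}

\noindent{\bf Remarks.}
\begin{itemize}
\item For narrow-band forces at a fixed scale, Gibbon and Holm show that
$R^2\le C\,\mathrm{Re}^3$ at large Reynolds numbers, see \cite[(2.5)]{GH}.
Theorem \ref{theo:2} therefore replaces their $\mathrm{Re}^{9/4}$ by
$\mathrm{Re}^{13/6+\ve}$.
\item We do not determine the optimal exponent of $G$. By Theorems \ref{theo:1}
and \ref{theo:3}, it lies in $[1,7/5]$. We also do not track the dependence of
the upper bounds on $\al$.
\end{itemize}

Let us explain where the gain comes from. The trace method of Constantin and
Foias \cite{CF}, which gives \eqref{eq:FHT}, counts the modes that the strain can
amplify {\it at a given instant}. If $|\nabla u|\sim R$, there are about
$R^{3/2}$ of them. However, a short wave perturbation of $v$ is essentially
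frozen into the fluid. It can grow by a large factor $M$ only if the fluid is
deformed by the factor $M$. Such a deformation sends all but a fraction $1/M$ of
the wave vectors into the viscous range. For linear velocity fields this effect
is well known in dynamo theory \cite{ZRMS}. We need it for a velocity field that
is controlled only in $L^2_tH^2_x$, and over times that vary from particle to
particle.

We measure volumes in a norm that remembers the past. Their growth is then
governed by the best constant in a mean value inequality for the linearized
equation. This step is modeled on the use of mean value inequalities to count
harmonic functions \cite{CM}, \cite{Li}. Its advantage is that every point of
space-time can be treated separately, with its own stopping time and its own
test function, so that no regularity of the flow map is needed. The test
functions are built from Gaussians frozen along a particle path, as in the
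parametrix method (see for example \cite{DM}).

Section \ref{sec:prelim} contains standard material. In Section
\ref{sec:volume} we estimate the growth of volumes. In Section \ref{sec:upper}
we deduce Theorems \ref{theo:1} and \ref{theo:2} from the mean value inequality,
whose main part is proved in Section \ref{sec:mean}. Section \ref{sec:lower}
contains the proof of Theorem \ref{theo:3}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
Functions on $\T$ are identified with periodic functions on $\R$. We write
$\|\cdot\|_q$ for the norm of $L^q(\T)$, and $\hat A(\xi)$, $\xi\in\Z$, for the
Fourier coefficients, normalized so that $\|A\|_2^2=\sum|\hat A(\xi)|^2$. For
Schwartz functions on $\R$ we put $\hat\psi(\xi)=\int\psi e^{-i\xi\cdot x}dx$.
The orthogonal projection onto $\ch$ is $\PP$. Matrices carry the operator norm.
Until Section \ref{sec:lower}, the constants in $\ls$ and $\sim$ depend only on
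$\al$ and $\ve$. For a solution on the attractor, we write
$$
U(t)=\|u(t)\|_{H^2}\sim\|v(t)\|_2\sim\cd(u(t))^{1/2}.
$$

\subsection{Attractors and their dimension}
For divergence free $u$,
\begin{equation}\label{eq:weak}
\langle\cl_uv,\psi\rangle=\int v\cdot(\psi\cdot\nabla u-u\cdot\nabla\psi)\,dx,
\qquad\text{so}\qquad
\|\cl_uv\|_{H^{-1}}\ls\|u\|_{H^2}\|v\|_2 .
\end{equation}
Thus \eqref{eq:main} is a semilinear parabolic equation for $v$, with a bounded
quadratic nonlinearity from $\ch$ to $H^{-1}$. Its solutions are global by
\cite[Theorem 3]{FHT1}, and the solution maps $\Phi_t:\ch\to\ch$ are $C^1$ by
\cite[Section 3.4]{He}. The attractor is bounded in $H^3$ in terms of $u$
\cite{FHT1}, hence compact in $\ch$ in terms of $v$.

We use the following form of the volume contraction theorem, due to Chepyzhov
and Ilyin \cite{CI}.

\begin{proposition}\label{prop:CI}
Let $\Phi$ be a $C^1$ map of a Hilbert space and let $\ca$ be a compact set with
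$\Phi(\ca)=\ca$. If $\sup_{v\in\ca}\|\wedge^ND\Phi(v)\|<1$, then
$\dim_F\ca\le N$.
\end{proposition}

We also need the Lieb-Thirring inequality for suborthonormal families
\cite{GMT}. If the fields $\phi_1,\dots,\phi_N\in H^1(\T)$ have mean zero and
$\|\sum c_j\phi_j\|_2^2\le\sum c_j^2$ for all real $c_j$, then
\begin{equation}\label{eq:LT}
\int_{\T}\Big(\sum_j|\phi_j|^2\Big)^{5/3}dx\ls\sum_j\|\nabla\phi_j\|_2^2 .
\end{equation}

\subsection{Energy estimates}
For a nonnegative quantity $h(t)$ attached to solutions on $\ca$, set
$$
\langle h\rangle=\limsup_{t\to\infty}\ \sup_{u(0)\in\ca}\frac1t\int_1^th(s)\,ds .
$$

\begin{lemma}\label{le:energy}
On the attractor, $\|u\|_{H^1}\ls G$. Moreover,
$$
R\le G\ls R+R^2,\qquad \langle U^2\rangle\ls R^2,\qquad
\big\langle\|\nabla u\|_{5/2}^{5/2}\big\rangle\ls G^{5/2}.
$$
\end{lemma}

\begin{proof}
The energy $e=\|u\|_2^2+\al^2\|\nabla u\|_2^2$ satisfies $e\le\cd$ and
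$e'+2\cd=2\langle f,u\rangle\le G^2+\cd$. Hence $e\le G^2$ on $\ca$, and
$R\le G$.

The function $\cd$ is continuous on the compact set $\ca$. Any weak limit of
time averages over longer and longer orbit segments is an invariant probability
measure. By Birkhoff's theorem, the integral of $\cd$ against such a measure is
at most $R^2$. This gives $\langle\cd\rangle\le R^2$.

Averaging \eqref{eq:main} in time and using \eqref{eq:weak}, we get
$G\sim\|f\|_{H^{-2}}\ls\langle U+U^2\rangle\ls R+R^2$. Finally,
$\|\nabla u\|_{5/2}^{5/2}\le\|\nabla u\|_2^{1/2}\|\nabla u\|_{8/3}^2\ls
G^{1/2}U^2$.
\end{proof}

\subsection{Affine approximation of $H^2$ fields}
Let $0<\de<1/2$, and let $\bar u(x)$ be the average of $u$ over the ball
$B(x,\sqrt\de)$.

\begin{lemma}\label{le:taylor}
For $u\in H^2(\T)$ there is a function $g\ge0$ with
$\|g\|_2^2\ls\log(1/\de)\|u\|_{H^2}^2$ and the following property. If $X\in\R$,
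$r\ge\sqrt\de$, $B=B(X,r)$ and $V(x)=\bar u(X)+\nabla\bar u(X)(x-X)$, then
$$
r^{-1/2}\|u-V\|_{L^\infty(B)}+\|\nabla u-\nabla V\|_{L^6(B)}
+\|(1-\al^2\Delta)u\|_{L^2(B)}\ls r^{3/2}g(X).
$$
\end{lemma}

\begin{proof}
Let $g(X)^2$ be the sum of the averages of $|u|^2+|\nabla^2u|^2$ over the balls
$B(X,2^j\sqrt\de)$ with $j\ge0$ and $2^j\sqrt\de\le20$. The bound for $\|g\|_2$
is clear. By periodicity, the average over $B(X,r)$ is $\ls g(X)^2$ for every
$r\ge\sqrt\de$. This bounds the third term.

By Poincar\'e's inequality, the averages of $\nabla u$ over two such balls of
comparable radii $\sim r'$ differ by $O(r'g(X))$. Summing over dyadic $r'\le r$,
we see that the average over $B$ differs from $\nabla V$ by $O(rg(X))$. The
Sobolev-Poincar\'e inequality now bounds the second term. Since $u-V$ has mean
zero on $B(X,\sqrt\de)$, Morrey's inequality bounds the first.
\end{proof}

\section{Growth of volumes for the linearized equation}\label{sec:volume}

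Fix a solution $u$ on the attractor. All estimates below are uniform in this
choice.

\subsection{Removing the pressure}
Consider the linear equation
\begin{equation}\label{eq:lin}
A_t+\cl_uA+\cl_wv=\Delta A,\qquad w=(1-\al^2\Delta)^{-1}\PP A,
\end{equation}
for fields $A$ that need not be divergence free. This is the familiar gauge form
of the fluid equations, see \cite{Os}. By \eqref{eq:weak}, it is well-posed in
$L^2$, with $A\in C_tL^2\cap L^2_tH^1$ and $A_t\in L^2_tH^{-1}$ locally in time.
The mean of $A$ is conserved, because
$\int(\p_iu\cdot A+\p_iw\cdot v)\,dx=\int\p_i(v\cdot w)\,dx=0$. We only consider
solutions with mean zero. Since $\cl_u\nabla\phi=\nabla(u\cdot\nabla\phi)$, the
field $\PP A$ solves the linearization of \eqref{eq:main}. That is,
$$
D\Phi_t(v(0))A(0)=\PP A(t)\qquad\text{if }A(0)\in\ch .
$$
By \eqref{eq:weak}, for every test field $\psi(t,x)$,
\begin{equation}\label{eq:dual}
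\frac d{dt}\int A\cdot\psi
=\int A\cdot\big(\psi_t+u\cdot\nabla\psi-(\nabla u)\psi+\Delta\psi\big)
+\int v\cdot(w\cdot\nabla\psi-\psi\cdot\nabla w).
\end{equation}
This holds on $\T$ for periodic $\psi$. By periodization, it also holds on $\R$
for $\psi$ that are Schwartz in $x$.

\subsection{Choice of parameters}
Let $0<\ve<1$, and let $\Ga_0=\Ga_0(\al,\ve)$ be sufficiently large. Put
\begin{eqnarray*}
&&\Ga=\max(G,\Ga_0),\quad\ka=\Ga^{7/3}\qquad\ \ \text{for Theorem \ref{theo:1}},\\
&&\Ga=\max(R,\Ga_0),\quad\ka=\Ga^{65/27}\qquad\text{for Theorem \ref{theo:2}}.
\end{eqnarray*}
In both cases we shall prove $\dim_F\ca\le N:=\lceil\Ga^{2\ve}\ka^{3/5}\rceil$.
Since $\ve$ is arbitrary, this gives the two theorems. By Lemma
\ref{le:energy}, in both cases
\begin{equation}\label{eq:apriori}
\langle U^2\rangle\ls\Ga^2,\qquad\|\nabla u(t)\|_2\ls\Ga^2 .
\end{equation}
The remaining parameters are
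\begin{eqnarray*}
&&T=\ka^{-2/5},\qquad M=\ka^{1/4}\Ga^{-5/12},\qquad K=\Ga^{1/3},\\
&&\beta=\ka\Ga^{-2},\qquad\eta=\ka^{6/5}\Ga^{-4},\qquad\de=\Ga^{-9}.
\end{eqnarray*}
Here $T$ is the length of the memory, $M$ is the largest deformation that we
follow, and $\sqrt\de$ is a mollification scale. One checks directly that
\begin{equation}\label{eq:par}
\begin{array}{c}
M^{24/5}\ka^{-1/5}=\beta,\qquad 1\le M^4=K\beta\le\ka,\\[2pt]
K^8\le\ka\beta,\qquad K^5\le\ka,\qquad \Ga\de\le\eta\le T .
\end{array}
\end{equation}

\subsection{A Gram determinant with memory}
We give extra weight to the lowest frequencies, by setting
$$
\|A\|_*^2=\sum_{\xi\ne0}\omega(\xi)|\hat A(\xi)|^2,\qquad
\omega(\xi)=\max(1,K/|\xi|).
$$
Since $\sum_{\xi\neq 0}|\xi|^{-4}\omega(\xi)^{-1}\ls K^{-1}\log\Ga$, the field
$w$ in \eqref{eq:lin} satisfies
\begin{equation}\label{eq:w}
\|w\|_\infty^2\ls K^{-1}\log\Ga\ \|A\|_*^2,\qquad
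\|w\|_\infty+\|\nabla w\|_6\ls\|A\|_2 .
\end{equation}
For $t\ge T$ define
$$
\cb_1(t)=\int_{\T}\sup_A|e^{\de\Delta}A(t,y)|^2\,dy,\qquad
\cb_2(t)=\sum_{0<|\xi|\le K}\omega(\xi)\sup_A|\hat A(t,\xi)|^2 .
$$
Both suprema are taken over all solutions of \eqref{eq:lin} with
\begin{equation}\label{eq:norm}
\int_{t-T}^t\|A(s)\|_*^2\,ds\le1 .
\end{equation}

\begin{proposition}\label{prop:vol}
We have
\begin{eqnarray*}
&&\limsup_{t\to\infty}\ \sup_\ca\ \frac2t\log\|\wedge^ND\Phi_t\|\\
&&\qquad\le-\frac{2N}T+C\Big(\langle\min(\cb_1,N/\eta)\rangle
+\langle\cb_2\rangle+(1+\eta^{1/2}N^{2/3})\Ga^2\Big).
\end{eqnarray*}
\end{proposition}

\begin{proof}
Take $N$ solutions of \eqref{eq:lin} whose initial data are orthonormal in
$\ch$. Let $\cq(t)$ be their Gram matrix with respect to the quadratic form
$$
Q_t(A)=\eta\|A(t)\|_2^2+\int_0^te^{-2(t-s)/T}\|A(s)\|_*^2\,ds .
$$
This matrix is positive definite and locally absolutely continuous in $t$. We
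have $\cq(0)=\eta\,\Id$ and $Q_t(A)\ge\eta\|\PP A(t)\|_2^2$. Hence the square of
the volume spanned by the images of the initial data under $D\Phi_t$ is at most
$\det\cq(t)/\det\cq(0)$.

Fix $t$, and let $A_1,\dots,A_N$ be a $Q_t$-orthonormal basis of the span of our
solutions. The fields $\phi_j=\sqrt\eta A_j(t)$ are suborthonormal in $L^2$. Put
$$
\rho=\sum|\phi_j|^2,\qquad n=\int\rho\le N,\qquad\ce=\sum\|\nabla\phi_j\|_2^2 .
$$
For almost every $t$,
\begin{equation}\label{eq:logdet}
\frac d{dt}\log\det\cq=-\frac{2N}T+\frac{2n}T+\sum_j\|A_j(t)\|_*^2
+\eta\sum_j\frac d{ds}\|A_j(s)\|_2^2\Big|_{s=t}.
\end{equation}

We start with the last term. Let $w_j=(1-\al^2\Delta)^{-1}\PP\phi_j$. By
\eqref{eq:w} and suborthonormality, $\sum|w_j(x)|^2\ls1$ for all $x$. Also
$\|\sum|\nabla w_j|^2\|_3\ls n$. By \eqref{eq:LT} and H\"older's inequality,
$$
\|\rho\|_{6/5}\ls n^{7/12}\ce^{1/4},\qquad
\|\rho\|_{3/2}^{1/2}\ls n^{1/12}\ce^{1/4}.
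$$
In view of \eqref{eq:lin} and \eqref{eq:weak}, the last term in
\eqref{eq:logdet} is at most
\begin{eqnarray*}
&&-2\ce+C\|\nabla u\|_6\|\rho\|_{6/5}
+C\|v\|_2\big(\ce^{1/2}+\|\rho\|_{3/2}^{1/2}\,n^{1/2}\big)\\
&&\le-\ce+Cn^{7/9}U^{4/3}+CU^2
\le-\ce+Cn/\eta+C(1+\eta^{1/2}N^{2/3})U^2 .
\end{eqnarray*}
In the last step we used $n^{7/9}\le n^{1/3}N^{4/9}$ and Young's inequality.

Now let $t\ge T$. The integral in \eqref{eq:norm} is at most $e^2Q_t(A)$. Apply
Bessel's inequality to the components of the functionals
$A\mapsto e^{\de\Delta}A(t,y)$ and $A\mapsto\hat A(t,\xi)$. This gives
$$
\sum_j\|e^{\de\Delta}A_j(t)\|_2^2\ls\cb_1(t),\qquad
\sum_j\|A_j(t)\|_*^2\le n/\eta+C\cb_2(t).
$$
Since $\|A\|_2^2\le2\|e^{\de\Delta}A\|_2^2+2\de\|\nabla A\|_2^2$ and $n\le N$,
we get
$$
n/\eta\le C\min(\cb_1,N/\eta)+2\de\ce/\eta .
$$
By \eqref{eq:par}, $n/T\le n/\eta$, and the terms $C\de\ce/\eta$ are absorbed by
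$-\ce$. Altogether,
$$
\frac d{dt}\log\det\cq\le-\frac{2N}T
+C\Big(\min(\cb_1,N/\eta)+\cb_2+(1+\eta^{1/2}N^{2/3})U^2\Big).
$$
For all $t$ we also have $\sum\|A_j(t)\|_*^2\le KN/\eta$. So \eqref{eq:logdet}
is bounded above uniformly on $\ca$, and the times $t\le1$ do not affect the
limit. It remains to integrate and to use \eqref{eq:apriori}.
\end{proof}

\section{Upper bounds for the dimension of the attractor}\label{sec:upper}

The heart of the paper is the following mean value inequality.

\begin{proposition}\label{prop:mean}
Let $t_1\ge T$, $J=[t_1,t_1+T]$ and $J^*=[t_1-T,t_1+T]$. Then
\begin{eqnarray}
\label{eq:B1}
&&\int_J\cb_1\,dt\ls\Ga^\ve\Big(\ka T+\beta\int_{J^*}U^2dt+\frac{Y(J^*)}M\Big),\\
\label{eq:B2}
&&\int_J\cb_2\,dt\ls\ka T+\beta\int_{J^*}U^2dt,
\end{eqnarray}
where
$$
Y(J^*)=\min\Big\{\int_{J^*}\|\nabla u\|_{5/2}^{5/2}\,dt,\
\Big(\int_{J^*}U^2dt\Big)^{3/2}\Big\}.
$$
\end{proposition}

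The Lieb-Thirring inequality alone leads to the term
$\int\|\nabla u\|_{5/2}^{5/2}$ without the factor $1/M$. We postpone the proof
of \eqref{eq:B1} to Section \ref{sec:mean}.

\subsection{Low frequencies: Proof of \eqref{eq:B2}}
Let $\tau=K^3/\ka$. By \eqref{eq:par}, $\tau\le T$ and $\tau K^2\le1$. Taking
plane waves in \eqref{eq:dual} and using \eqref{eq:w}, we get
$$
|\p_t\hat A(t,\xi)|\ls|\xi|^2|\hat A(t,\xi)|+|\xi|\,U\|A\|_2 .
$$
Hence, for $0<|\xi|\le K$,
$$
|\hat A(t,\xi)|\ls\frac1\tau\int_{t-\tau}^t|\hat A(s,\xi)|\,ds
+|\xi|\int_{t-\tau}^tU\|A\|_2\,ds .
$$
Under \eqref{eq:norm}, the Cauchy-Schwarz inequality gives
$\omega(\xi)|\hat A(t,\xi)|^2\ls\tau^{-1}+K^2\int_{t-\tau}^tU^2$. Therefore
$\cb_2(t)\ls\ka+K^5\int_{t-\tau}^tU^2$. Since $K^5\tau=K^8/\ka\le\beta$,
integration over $J$ yields \eqref{eq:B2}.

\subsection{Proof of Theorem \ref{theo:1}}
For both choices of $\ka$ we have $N/T\sim\Ga^{2\ve}\ka$. By \eqref{eq:B2} and
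\eqref{eq:apriori}, $\langle\cb_2\rangle\ls\ka+\beta\Ga^2=2\ka$. Also,
$$
(1+\eta^{1/2}N^{2/3})\Ga^2=\Ga^2+\ka^{3/5}N^{2/3}\ls\Ga^{4\ve/3}\ka .
$$
Thus it suffices to show that
\begin{equation}\label{eq:goal}
\langle\min(\cb_1,N/\eta)\rangle\ls\Ga^{3\ve/2}\ka .
\end{equation}
Indeed, for large $\Ga_0$ the right-hand side in Proposition \ref{prop:vol} is
then negative. Proposition \ref{prop:CI}, applied to $\Phi_t$ with $t$ large,
gives $\dim_F\ca\le N$.

In the case of Theorem \ref{theo:1}, $G\le\Ga$ and $M=\Ga^{1/6}$. We use the
first expression in $Y$ and Lemma \ref{le:energy} to get
$$
\langle\cb_1\rangle\ls\Ga^\ve(\ka+\Ga^{5/2}/M)=2\Ga^\ve\ka .
$$
This proves \eqref{eq:goal}. Since $\ka^{3/5}=\Ga^{7/5}$, Theorem \ref{theo:1}
follows.

\subsection{Proof of Theorem \ref{theo:2}}
Now we have to allow for bursts of dissipation. Split $[T,\infty)$ into
intervals $J$ of length $T$. Call $J$ {\it bad} if
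$$
\int_{J^*}U^2dt>\Ga^{2+\ve}T^2/\eta=\Ga^{6+\ve}\ka^{-2}.
$$
By \eqref{eq:apriori} and Chebyshev's inequality, the indicator function of the
bad intervals has mean $\ls\Ga^{-\ve}\eta/T$. On these intervals we use the
bound $N/\eta$. Their contribution to \eqref{eq:goal} is
$\ls\Ga^{-\ve}N/T\ls\Ga^\ve\ka$.

On the other intervals, $Y(J^*)\le\Ga^{3+\ve/2}\ka^{-1}\int_{J^*}U^2$. By
\eqref{eq:B1} and \eqref{eq:apriori}, their contribution is at most a constant
times
$$
\Ga^\ve\Big(\ka+\frac{\Ga^{5+\ve/2}}{\ka M}\Big)
=\Ga^\ve\big(\ka+\Ga^{65/12+\ve/2}\ka^{-5/4}\big)\le2\Ga^{3\ve/2}\ka,
$$
because $\ka^{9/4}=\Ga^{65/12}$. This proves \eqref{eq:goal}. Since
$\ka^{3/5}=\Ga^{13/9}$, Theorem \ref{theo:2} follows.

\section{The mean value inequality: Proof of \eqref{eq:B1}}\label{sec:mean}

Let $\bar u(t,\cdot)$ and $g(t,\cdot)$ be as in Lemma \ref{le:taylor}. The field
$\bar u$ is divergence free, and $\bar u$, $\nabla\bar u$ are continuous. Its
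flow therefore preserves volume. Until the very last step we work with a single
particle path,
$$
X'(t)=\bar u(t,X(t)),\qquad S(t):=\nabla\bar u(t,X(t)).
$$
By \eqref{eq:apriori}, $|S|\ls\de^{-3/4}\Ga^2$. For large $\Ga_0$ this gives
\begin{equation}\label{eq:S}
|S(t)|\le1/\de .
\end{equation}
Let $F(t,s)$ be the deformation matrix, so that $\p_tF=S(t)F$ and
$F(s,s)=\Id$. Its determinant is one.

\subsection{The stopping time}
For a compact time interval $I$, define
$$
\Si_t(I)=\int_IF(t,s)F(t,s)^Tds,\qquad D(I)=\det\Si_t(I).
$$
Up to a factor of two, $\Si_t(I)$ is the covariance of a drop that diffuses
during $I$ and is carried to time $t$ by the linearized flow. We have
$\Si_{t'}(I)=F(t',t)\Si_t(I)F(t',t)^T$. Hence $D(I)$ does not depend on $t$, and
\begin{equation}\label{eq:dlog}
\p_t\log D([s,t])=\tr\big(\Si_t([s,t])^{-1}\big).
\end{equation}
Minkowski's determinant inequality gives $D(I)\ge|I|^3$. We also set
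$$
\gamma(s,t)=\min\big\{\de^{-1},\ \tr\big(\Si_t([s,t])^{-1}\big)\big\},\qquad s<t .
$$
This function is nondecreasing in $s$. By \eqref{eq:S},
$\Si_t([t-\de,t])\sim\de\,\Id$. Therefore
\begin{equation}\label{eq:gamma}
\tr\big(\Si_t([s',t])^{-1}\big)\ls\gamma(s,t)\qquad
\text{whenever } s'\le\min(s,t-\de).
\end{equation}

Next, define
$$
\lambda(I)=\sup_{I'\subset I}\frac1{|I'|}\Big(\int_{I'}|S|\,dt-1\Big)_+,\qquad
m(I)=\ka|I|+\frac{\lambda(I)^{3/2}}M,
$$
where $I'$ runs over subintervals. By \eqref{eq:S}, only $|I'|\ge\de$ matters,
so $\lambda$ is continuous in the endpoints of $I$. We call $I$
{\it admissible} if
$$
m(I)D(I)^{1/2}\le1 .
$$
The left-hand side is continuous and strictly increasing with $I$. It is at
least $\ka|I|^{5/2}$, which equals one for $|I|=T$. For $|I|=\de$ it is
$O(\ka\de^{5/2})$, hence less than one. So for every $t_0\ge T$ there is a
unique $t_*=t_*(t_0)\in[t_0-T,t_0-\de]$ with
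\begin{equation}\label{eq:stop}
D([t_*,t_0])^{-1/2}=m([t_*,t_0]).
\end{equation}
The function $t_*$ is nondecreasing.

\begin{lemma}\label{le:adm}
\textup{(a)} Let $I$ be admissible and $t\in I$. Let $\si_1$ and $\si_3$ be the
largest and smallest eigenvalues of $\Si_t(I)$, and let $D=D(I)$. Then
$$
\si_1\ls1,\qquad\frac{\si_1}{\si_3}\ls M^2,\qquad
\frac{\si_1^3}{\si_3D^{1/2}}\ls\beta,\qquad
\frac{\si_1^{5/2}}{\si_3D^{1/2}}\ls K\beta .
$$
\textup{(b)} If $[s,s']$ is admissible, then
$\int_s^{s'}\gamma(s,t)\,dt\ls\log\Ga$.

\noindent\textup{(c)} For every $I$ and $q>1$,
$\lambda(I)^{q-1}\le\int_I|S|^qdt$.
\end{lemma}

\begin{proof}
(a) Put $\La=\lambda(I)+1/|I|$ and $x=D^{1/2}\La^{3/2}$. The point $t$ lies in a
subinterval of $I$ of length $1/\La$. The integral of $|S|$ over it is at most
$2$. Hence
$$
\si_3\gtrsim1/\La,\qquad\si_1\le D/\si_3^2\ls x^2/\La .
$$
We claim that $x\ls M$. If $\lambda(I)\ge1/|I|$, this follows from
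admissibility. Otherwise $\int_I|S|\le2$, so $D\ls|I|^3$ and $x\ls1$.
Admissibility also gives $D^{1/2}\le1/(\ka|I|)\le\La/\ka$, that is,
$\La^{-1}\le(\ka x)^{-2/5}$. Consequently
\begin{eqnarray*}
&&\si_1\ls x^{8/5}\ka^{-2/5},\qquad\frac{\si_1}{\si_3}\ls x^2,\\
&&\frac{\si_1^3}{\si_3D^{1/2}}\ls x^5\La^{-1/2}\le x^{24/5}\ka^{-1/5},\qquad
\frac{\si_1^{5/2}}{\si_3D^{1/2}}\ls x^4 .
\end{eqnarray*}
Now use $x\ls M$ and \eqref{eq:par}.

(b) The integral over $[s,s+\de]$ is at most one. If $s'>s+\de$, then by
\eqref{eq:dlog} the rest is at most $\log\big(D([s,s'])/D([s,s+\de])\big)$. Here
$D([s,s'])\le(\ka\de)^{-2}$ and $D([s,s+\de])\ge\de^3$.

(c) Suppose that $\int_{I'}|S|=1+\lambda'|I'|$ with $\lambda'>0$. Then
$$
(\lambda'|I'|)^{1-1/q}\le\int_{I'}|S|\le|I'|^{1-1/q}\|S\|_{L^q(I)}.
$$
Take the supremum over $I'$.
\end{proof}

\subsection{The test function}
Fix $t_0\in J$ and a unit vector $b$. Let $I=[t_*,t_0]$. For $t\in I$, write
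$$
F=F(t,t_0),\qquad\Si(t)=\Si_{t_0}([t,t_0]),\qquad\Si_*=\Si(t_*),\qquad
Z=\Si(t)\Si_*^{-1}.
$$
Then $\Si'=-F^{-1}F^{-T}$, $Z(t_0)=0$ and $Z(t_*)=\Id$. Let
$k=\lceil1/\ve\rceil$ and $a=M^{-1/k}$, so that
\begin{equation}\label{eq:a}
a^{2k}M^2=1,\qquad a^{-5/2}\le\Ga^{\ve/2}.
\end{equation}
For $\zeta\in\R$, set
$$
E(t,\zeta)=e^{-\Si(t)\zeta\cdot\zeta-\de|\zeta|^2},\qquad
E_*(\zeta)=E(t_*,\zeta),\qquad
\theta(\zeta)=1-\big(1-e^{-a\Si_*\zeta\cdot\zeta}\big)^k .
$$
We define $\varphi$ and $\psi$ by
\begin{equation}\label{eq:psi}
\hat\varphi(t,\zeta)=Eb-\big(\theta E+(1-\theta)E_*\big)Zb,\qquad
\psi(t,x)=F\varphi\big(t,F^{-1}(x-X(t))\big).
\end{equation}
The term $Eb$ gives an exact solution of the adjoint equation in the linearized
flow. The cutoff $\theta$ selects the few frequencies that viscosity fails to
destroy during $I$. The second term steers these frequencies to zero.

We have $\psi(t_*)=0$, while $\psi(t_0)$ is $b$ times the kernel of
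$e^{\de\Delta}$ centered at $X(t_0)$. Let $V(t,x)=X'(t)+S(t)(x-X(t))$. By
\eqref{eq:dual},
\begin{equation}\label{eq:rep}
b\cdot e^{\de\Delta}A(t_0,X(t_0))=\int_I\big(\mathcal V(t)+\mathcal N(t)\big)\,dt,
\end{equation}
where
\begin{eqnarray*}
&&\mathcal V=\int_{\R}A\cdot\chi,\qquad
\chi:=\psi_t+V\cdot\nabla\psi-S\psi+\Delta\psi,\\
&&\mathcal N=\int_{\R}A\cdot\big((u-V)\cdot\nabla\psi-(\nabla u-S)\psi\big)
+\int_{\R}v\cdot(w\cdot\nabla\psi-\psi\cdot\nabla w).
\end{eqnarray*}
We record a bound for the second amplitude in \eqref{eq:psi}. Write
$$
FZ=(F\Si_*^{1/2})\,(\Si_*^{-1/2}\Si(t)\Si_*^{-1/2})\,\Si_*^{-1/2}.
$$
The middle factor has norm at most one. By \eqref{eq:gamma},
\begin{equation}\label{eq:amp}
|FZb|^2\ls|\Si_t(I)|\,\gamma(t_*,t_0).
\end{equation}

\subsection{Viscosity terms}
Put $\zeta=F^T\xi$, so that $\p_tE=|\xi|^2E$. The change of variables in
\eqref{eq:psi} gives
\begin{eqnarray*}
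e^{i\xi\cdot X}\hat\chi(t,\xi)&=&F\big(\p_t\hat\varphi-|\xi|^2\hat\varphi\big)(t,\zeta)\\
&=&\big(\theta E+(1-\theta)E_*\big)F^{-T}\Si_*^{-1}b+|\xi|^2(1-\theta)E_*\,FZb .
\end{eqnarray*}
Let $q=\Si_*\zeta\cdot\zeta=\Si_t(I)\xi\cdot\xi$, and let $\si_1,\si_3$ be the
extreme eigenvalues of $\Si_t(I)$. We have
$$
0\le\theta\le ke^{-aq},\qquad0\le1-\theta\le(aq)^k,\qquad E_*\le e^{-q},\qquad
|\xi|^2\le q/\si_3 .
$$
It follows that
$$
|\hat\chi|\ls e^{-aq}|F^{-T}\Si_*^{-1}b|+a^k\si_3^{-1}e^{-q/2}|FZb| .
$$
By Poisson summation,
$\sum_{\xi\in\Z}e^{-\Pi\xi\cdot\xi}\ls(\det\Pi)^{-1/2}$ for positive matrices
with $|\Pi|\ls1$. We combine this with \eqref{eq:amp}, Lemma \ref{le:adm}(a) and
$a^{2k}M^2=1$ to get
$$
\sum_{\xi\in\Z}|\hat\chi(t,\xi)|^2\ls D(I)^{-1/2}
\Big(a^{-3/2}|F^{-T}\Si_*^{-1}b|^2+\si_3^{-1}\gamma(t_*,t_0)\Big).
$$
Since $\int_IF^{-1}F^{-T}dt=\Si_*$, both terms can be integrated in time:
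\begin{eqnarray*}
&&\int_I|F^{-T}\Si_*^{-1}b|^2dt=\Si_*^{-1}b\cdot b\ls\gamma(t_*,t_0),\\
&&\int_I\si_3^{-1}dt\le\int_I\tr(\Si_*^{-1}F^{-1}F^{-T})\,dt=3 .
\end{eqnarray*}
Expand $A$ in its Fourier series, and use the Cauchy-Schwarz inequality and
\eqref{eq:stop}. We obtain
\begin{equation}\label{eq:V}
\Big|\int_I\mathcal V\,dt\Big|^2\ls a^{-3/2}\,m(I)\,\gamma(t_*,t_0)
\int_I\|A\|_2^2\,dt .
\end{equation}

\subsection{Nonlinearity terms}
Fix $t\in I$. For a positive matrix $\Pi$, let
$$
h_\Pi(x)=(4\pi)^{-3/2}(\det\Pi)^{-1/2}e^{-\Pi^{-1}x\cdot x/4},
$$
so that $\hat h_\Pi=e^{-\Pi\xi\cdot\xi}$. Expand $\theta$ by the binomial
formula. Then $\psi(t)$ is a linear combination of at most $2k+2$ fields
$\tilde\psi=p\,h_\Pi(x-X(t))$, with coefficients depending only on $k$. We claim
that for each of them there is an admissible interval $I'\ni t$ such that
\begin{equation}\label{eq:piece}
a\Si_t(I')\ls\Pi\ls\Si_t(I'),\qquad\det\Pi\ge\de^3,\qquad
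|p|^2\ls|\Si_t(I')|\,\gamma(t,t_0).
\end{equation}

The first term in \eqref{eq:psi} has $p=Fb$ and $\Pi=F(\Si(t)+\de\,\Id)F^T$.
Take $I'=[\min(t,t_0-\de),t_0]\subset I$. Then
$\Si(t)+\de\,\Id\sim\Si_{t_0}(I')$. Moreover,
$|Fb|\le|F\Si_{t_0}(I')^{1/2}|\,|\Si_{t_0}(I')^{-1/2}|$, and \eqref{eq:gamma}
gives the bound for $p$.

The other terms have $p=FZb$. For them, $F^{-1}\Pi F^{-T}-\de\,\Id$ is either
$\Si(t)+ja\Si_*$ with $1\le j\le k$, or $\Si_*+ja\Si_*$ with $0\le j\le k$. Take
$I'=I$, and use $\de\,\Id\ls\Si_*$, \eqref{eq:amp} and
$\gamma(t_*,t_0)\le\gamma(t,t_0)$. This proves \eqref{eq:piece}.

Consider one such $\tilde\psi$, and put
$$
r=|\Pi|^{1/2},\qquad W=|p|\,|\Pi^{-1}|^{1/2}(\det\Pi)^{-1/4}.
$$
By \eqref{eq:piece} and Lemma \ref{le:adm}(a), $\sqrt\de\le r\ls1$ and
\begin{equation}\label{eq:W}
r^4W^2+K^{-1}r^3W^2\ls a^{-5/2}\beta\,\gamma(t,t_0).
\end{equation}
Let $\Omega_0=B(X(t),r)$, and for $j\ge1$ let
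$\Omega_j=B(X(t),2^jr)\setminus B(X(t),2^{j-1}r)$. Since
$\Pi^{-1}x\cdot x\ge|x|^2/r^2$, direct integration gives
\begin{eqnarray*}
&&\|\nabla\tilde\psi\|_{L^2(\Omega_j)}\ls e^{-c4^j}W,\\
&&\|\tilde\psi\|_{L^3(\Omega_j)}\ls e^{-c4^j}|p|(\det\Pi)^{-1/3}
\le e^{-c4^j}r^{1/2}W .
\end{eqnarray*}
In the last step we used
$(\det\Pi)^{-1/12}\le|\Pi^{-1}|^{1/4}\le r^{1/2}|\Pi^{-1}|^{1/2}$.

On each $\Omega_j$ we apply H\"older's inequality, and Lemma \ref{le:taylor}
with radius $2^jr$. The set $\Omega_j$ meets $O(8^j)$ period cells. All powers
of $2^j$ are absorbed by $e^{-c4^j}$, so we may sum in $j$. With $g=g(t,X(t))$,
the result is
\begin{eqnarray*}
&&\int_{\R}|A|\big(|u-V||\nabla\tilde\psi|+|\nabla u-S||\tilde\psi|\big)
\ls r^2gW\|A\|_2,\\
&&\int_{\R}|v|\big(|w||\nabla\tilde\psi|+|\tilde\psi||\nabla w|\big)
\ls r^{3/2}gW\|w\|_\infty+r^2gW\|\nabla w\|_6 .
\end{eqnarray*}
By \eqref{eq:w} and \eqref{eq:W}, we conclude that
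\begin{equation}\label{eq:N}
|\mathcal N(t)|^2\ls a^{-5/2}\beta\log\Ga\ \gamma(t,t_0)\,g(t,X(t))^2\,
\|A(t)\|_*^2 .
\end{equation}

\subsection{Conclusion of the argument}
Combine \eqref{eq:rep}, \eqref{eq:V}, \eqref{eq:N} and \eqref{eq:a}. For every
solution satisfying \eqref{eq:norm} at time $t_0$,
\begin{equation}\label{eq:point}
|e^{\de\Delta}A(t_0,X(t_0))|^2\ls\Ga^{\ve/2}
\big(P_1(t_0)+\beta\log\Ga\ P_2(t_0)\big),
\end{equation}
where
$$
P_1(t_0)=m([t_*,t_0])\,\gamma(t_*,t_0),\qquad
P_2(t_0)=\int_{t_*}^{t_0}\gamma(t,t_0)\,g(t,X(t))^2dt .
$$
We now integrate over $t_0\in J$.

For fixed $t$, all $t_0\in J$ with $t_*(t_0)\le t\le t_0$ lie in one admissible
interval with left endpoint $t$. By Fubini's theorem and Lemma \ref{le:adm}(b),
\begin{equation}\label{eq:P2}
\int_JP_2\,dt_0\ls\log\Ga\int_{J^*}g(t,X(t))^2dt .
\end{equation}

For $P_1$, let $s_0=t_1+T$, and let $s_{i+1}=t_*(s_i)$ as long as $s_i>t_1$. The
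finitely many intervals $J_i=[s_{i+1},s_i]\cap J$ cover $J$. Put
$I_i=[t_*(\min J_i),s_i]\subset J^*$. Almost every point lies in at most two of
the $I_i$. If $t_0\in J_i$, then $[t_*(t_0),t_0]\subset I_i$ and
$t_*(t_0)\le s_{i+1}$. Hence $P_1(t_0)\le m(I_i)\gamma(s_{i+1},t_0)$. We apply
Lemma \ref{le:adm}(b), and then Lemma \ref{le:adm}(c) with $q=5/2$ and with
$q=2$. This gives
\begin{eqnarray}\label{eq:P1}
&&\int_JP_1\,dt_0\ls\log\Ga\sum_im(I_i)\\
&&\nonumber\qquad\ls\log\Ga\,\Big(\ka T+\frac1M\min\Big\{\int_{J^*}|S|^{5/2}dt,\
\Big(\int_{J^*}|S|^2dt\Big)^{3/2}\Big\}\Big).
\end{eqnarray}

Finally, we integrate over the initial position $X(0)\in\T$. Since the flow
preserves volume, the supremum over $A$ of the left-hand side of
\eqref{eq:point} integrates to $\cb_1(t_0)$. For the same reason,
$$
\int g(t,X(t))^2\,dX(0)\ls\log\Ga\ U(t)^2,\qquad
\int|S(t)|^q\,dX(0)\ls\|\nabla u(t)\|_q^q .
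$$
By Minkowski's inequality, we also have
$$
\int\Big(\int_{J^*}|S|^2dt\Big)^{3/2}dX(0)
\ls\Big(\int_{J^*}\|\nabla u\|_3^2\,dt\Big)^{3/2}
\ls\Big(\int_{J^*}U^2dt\Big)^{3/2}.
$$
Since $(\log\Ga)^3\ls\Ga^{\ve/2}$, the estimate \eqref{eq:B1} follows from
\eqref{eq:point}, \eqref{eq:P2} and \eqref{eq:P1}. This completes the proofs of
Theorems \ref{theo:1} and \ref{theo:2}.

\section{A lower bound for the dimension of the attractor}\label{sec:lower}

In this section we prove Theorem \ref{theo:3}. The method is classical. It rests
on the continued fractions of Meshalkin and Sinai \cite{MS}. It was applied to
the Navier-Stokes attractor by Liu \cite{Liu}, to the two-dimensional version of
\eqref{eq:main} by Ilyin and Titi \cite{IT}, and to a three-dimensional
$\al$-model by Ilyin, Kostianko and Zelik \cite{IKZ}.

The field $u_k=k\sin(kx_2)e_1$ is a steady solution of \eqref{eq:main}, because
its nonlinear term is a gradient. Also
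$\cd(u_k)=G^2\sim k^4(1+\al^2k^2)$. Hence $R=G\sim\al k^3$. The attractor
contains the local unstable manifold of $u_k$. Its dimension is the number of
eigenvalues of the linearization with positive real part, counted with
multiplicity \cite{BV}. So it suffices to find $ck^3$ such eigenvalues.

\subsection{Reduction to a single eigenvalue}
Put $y=kx$ and $\si=(1+\al^2k^2)^{-1}$, and rescale time by $k^2$. Divide $u$ by
$k$ and $v$ by $k/\si$. The steady state becomes $u=v=u_0:=\sin(y_2)e_1$. The
linearization is the restriction to divergence free fields of the operator
$$
\mathcal M A=\Delta A-\PP\big(\cl_{u_0}\PP A+\cl_wu_0\big),\qquad
w=(\si-(1-\si)\Delta)^{-1}\PP A .
$$
For $p$ near $p^0=(1/2,0,0)$, let $\mathcal M_{p,\si}$ denote this operator on
fields of the form $\sum_{n\in\mathbf Z}A_ne^{i(p+ne_2)\cdot y}$, identified
with $\ell^2(\mathbf Z;\mathbf C^3)$. It is the sum of the diagonal operator
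$-|p+ne_2|^2$ and a bounded operator that is norm continuous in $(p,\si)$ near
$(p^0,0)$. Hence its resolvent is compact and norm continuous in $(p,\si)$.
Eigenvectors with eigenvalues in the right half-plane are divergence free,
because $(1-\PP)\mathcal M=\Delta(1-\PP)$.

We show below that $\mathcal M_{p^0,0}$ has a positive eigenvalue. Isolated
eigenvalues are stable under such perturbations \cite[Chapter IV]{Ka}. So there
is an absolute constant $r_0\in(0,1/4)$ such that $\mathcal M_{p,\si}$ has an
eigenvalue with positive real part whenever $|p-p^0|<r_0$ and $0\le\si<r_0$.

If $k_0$ is large, then $\si<r_0$, and this ball contains at least $ck^3$ points
$p$ with $kp\in\Z$. The corresponding eigenvectors are periodic in $x$, have
mean zero, and have disjoint Fourier supports. This proves Theorem \ref{theo:3}.

\subsection{The unstable mode}
Let $\si=0$, and look for a planar eigenvector with eigenvalue $z>0$. Its
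vorticity $q=\p_1A_2-\p_2A_1$ must satisfy
$$
zq=\Delta q-\sin y_2\ \p_1(1-\Delta^{-2})q .
$$
Write $q=e^{iy_1/2}\sum q_ne^{iny_2}$, $d_n=n^2+1/4$ and
$c_n=(1-d_n^{-2})q_n$. The equation becomes
\begin{equation}\label{eq:rec}
a_nc_n=c_{n+1}-c_{n-1},\qquad a_n=\frac{4(z+d_n)}{1-d_n^{-2}} .
\end{equation}
For $z\ge0$ and $n\ge1$ we have $a_n\ge4d_n\ge5$. The continued fractions
$$
r_n=\cfrac1{a_n+\cfrac1{a_{n+1}+\cdots}}
$$
therefore converge uniformly in $z\ge0$, and $0<r_n<1/a_n$. Set $c_0=1$, and for
$n\ge1$ set $c_n=-r_nc_{n-1}$ and $c_{-n}=(-1)^nc_n$. This sequence decays
rapidly and solves \eqref{eq:rec} for $n\ne0$. The equation for $n=0$ is
$a_0=-2r_1$, that is,
$$
\frac2{15}\Big(z+\frac14\Big)=r_1(z).
$$
At $z=0$ the left side equals $1/30$. The right side exceeds $1/15$ there,
because $a_1=125/9$ and $r_2<1$. As $z\to\infty$, the left side is unbounded and
the right side tends to zero. So there is a root $z>0$, as required.

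\begin{thebibliography}{99}

\bibitem{BV} A. V. Babin, M. I. Vishik, {\it Attractors of Evolution Equations},
North-Holland, 1992.

\bibitem{CH} R. Camassa, D. D. Holm, An integrable shallow water equation with
peaked solitons, {\it Phys. Rev. Lett.} {\bf 71} (1993), 1661--1664.

\bibitem{CI} V. V. Chepyzhov, A. A. Ilyin, On the fractal dimension of invariant
sets; applications to Navier-Stokes equations, {\it Discrete Contin. Dyn. Syst.}
{\bf 10} (2004), 117--135.

\bibitem{CM} T. H. Colding, W. P. Minicozzi II, Harmonic functions on manifolds,
{\it Ann. of Math.} {\bf 146} (1997), 725--747.

\bibitem{CF} P. Constantin, C. Foias, Global Lyapunov exponents, Kaplan-Yorke
formulas and the dimension of the attractors for 2D Navier-Stokes equations,
{\it Comm. Pure Appl. Math.} {\bf 38} (1985), 1--27.

\bibitem{DM} F. Delarue, S. Menozzi, Density estimates for a random noise
propagating through a chain of differential equations, {\it J. Funct. Anal.}
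{\bf 259} (2010), 1577--1630.

\bibitem{FHT1} C. Foias, D. D. Holm, E. S. Titi, The three dimensional viscous
Camassa-Holm equations, and their relation to the Navier-Stokes equations and
turbulence theory, {\it J. Dynam. Differential Equations} {\bf 14} (2002),
1--35.

\bibitem{FHT2} C. Foias, D. D. Holm, E. S. Titi, The Navier-Stokes-alpha model
of fluid turbulence, {\it Physica D} {\bf 152--153} (2001), 505--519.

\bibitem{GMT} J.-M. Ghidaglia, M. Marion, R. Temam, Generalization of the
Sobolev-Lieb-Thirring inequalities and applications to the dimension of
attractors, {\it Differential Integral Equations} {\bf 1} (1988), 1--21.

\bibitem{GH} J. D. Gibbon, D. D. Holm, Length-scale estimates for the LANS-$\al$
equations in terms of the Reynolds number, {\it Physica D} {\bf 220} (2006),
69--78; arXiv:nlin/0603059.

\bibitem{He} D. Henry, {\it Geometric Theory of Semilinear Parabolic Equations},
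Lecture Notes in Math. 840, Springer, 1981.

\bibitem{HMR} D. D. Holm, J. E. Marsden, T. S. Ratiu, The Euler-Poincar\'e
equations and semidirect products with applications to continuum theories,
{\it Adv. Math.} {\bf 137} (1998), 1--81.

\bibitem{IKZ} A. Ilyin, A. Kostianko, S. Zelik, Sharp upper and lower bounds of
the attractor dimension for 3D damped Euler-Bardina equations, {\it Physica D}
{\bf 432} (2022); arXiv:2106.09077.

\bibitem{IT} A. A. Ilyin, E. S. Titi, Attractors for the two-dimensional
Navier-Stokes-$\al$ model: an $\al$-dependence study, {\it J. Dynam.
Differential Equations} {\bf 15} (2003), 751--778.

\bibitem{Ka} T. Kato, {\it Perturbation Theory for Linear Operators}, 2nd ed.,
Springer, 1976.

\bibitem{Li} P. Li, Harmonic sections of polynomial growth, {\it Math. Res.
Lett.} {\bf 4} (1997), 35--44.

\bibitem{Liu} V. X. Liu, A sharp lower bound for the Hausdorff dimension of the
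global attractors of the 2D Navier-Stokes equations, {\it Comm. Math. Phys.}
{\bf 158} (1993), 327--339.

\bibitem{MS} L. D. Meshalkin, Ya. G. Sinai, Investigation of the stability of a
stationary solution of a system of equations for the plane movement of an
incompressible viscous liquid, {\it J. Appl. Math. Mech.} {\bf 25} (1961),
1700--1705.

\bibitem{Os} V. I. Oseledets, On a new way of writing the Navier-Stokes
equation. The Hamiltonian formalism, {\it Russian Math. Surveys} {\bf 44}
(1989), 210--211.

\bibitem{SS} M. Stanislavova, A. Stefanov, Attractors for the viscous
Camassa-Holm equation, {\it Discrete Contin. Dyn. Syst.} {\bf 18} (2007),
159--186.

\bibitem{ZRMS} Ya. B. Zel'dovich, A. A. Ruzmaikin, S. A. Molchanov,
D. D. Sokoloff, Kinematic dynamo problem in a linear velocity field,
{\it J. Fluid Mech.} {\bf 144} (1984), 1--11.

\end{thebibliography}

\end{document}
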